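\RequirePackage{amsmath}
\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsfonts,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dLS}{\delta_{\mathrm{LS}}}

\begin{document}

\title{The Gaussian optimizers of the Wehrl entropy are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Thermal Gaussian states are known to minimize the Wehrl entropy at fixed von Neumann entropy.
We add a remainder term to this inequality: the deficit controls the relative entropy between the state and a low-entropy mixture of displaced thermal states.
The constant is explicit, does not depend on the number of modes, and has the optimal dependence on the temperature up to a universal factor.
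For states of finite energy, a remainder of the same form also bounds the deficit from above.
It follows that the deficit controls the logarithm of the fidelity with the closest optimizer, and that displaced thermal states are the only optimizers.
The proof rests on a new sharp inequality between the Wehrl entropy, the von Neumann entropy and the Fisher information of the Husimi $Q$ representation, and on a dimension-free stability theorem for the logarithmic Sobolev inequality, which answers a question of Eldan, Lehec and Shenfeld.
\end{abstract}

\section{Introduction}
A heterodyne measurement turns a state $\rho$ of $M$ bosonic modes into a probability density on phase space, the Husimi $Q$ representation.
The differential entropy $W(\rho)$ of this density is the Wehrl entropy \cite{wehrl}.
Lieb proved that $W(\rho)\ge M$ \cite{lieb}, and Carlen showed that only coherent states attain this value \cite{carlen}.
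De Palma \cite{depalma} found the optimal bound in terms of the von Neumann entropy $S(\rho)$:
\begin{equation}\label{eq:DP}
W(\rho)\ge M\left(\ln(E+1)+1\right),\qquad E=g^{-1}\left(S(\rho)/M\right),
\end{equation}
where $g(E)$ is the entropy of the one-mode thermal state with mean photon number $E$.
Displaced thermal states attain equality.

Gaussian optimality has since been established much more widely.
Counterparts of \eqref{eq:DP} hold with a quantum memory \cite{memory} and for entanglement-breaking attenuators and amplifiers \cite{EB}.
Recent preprints prove the entropy photon-number inequality \cite{openai}, multimode bounds at fixed input entropy for additive noise \cite{BM}, and Gaussian optimality for the minimum output R\'enyi entropies of all Gaussian channels \cite{GA}.
These results identify optimal values.
The structure of the states that are \emph{almost} optimal has been studied for the unconstrained minimum.
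Frank, Nicola and Tilli \cite{FNT} proved that the deficit in Lieb's bound, and in its extension to convex functionals, controls the squared trace distance from the coherent states; see \cite{NRT,GO} for $SU(N)$.
To our knowledge, no such estimate was known for \eqref{eq:DP} at any positive entropy.

Which states nearly saturate \eqref{eq:DP}?
We prove that they are the states close in relative entropy to a low-entropy mixture of displaced thermal states (Theorem~\ref{thm:main}).
All constants are independent of $M$.
The remainder is unbounded, so the result is informative also when the deficit is large, as it typically is for many modes.
In particular, a state with deficit $\delta$ has fidelity at least $e^{-C(E)\delta}$ with some optimizer (Corollary~\ref{cor:fid}).
The dependence of the lower bound on $E$ is optimal, and the mixture cannot be replaced by a single optimizer (Theorem~\ref{thm:opt}).

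The proof has three steps and does not use \eqref{eq:DP}.
First, thermal states minimize $W-S$ at fixed Fisher information of the Husimi representation (Theorem~\ref{thm:fisher}).
This is itself a sharp strengthening of \eqref{eq:DP}, and it shows that the deficit in \eqref{eq:DP} dominates a classical logarithmic Sobolev deficit.
Second, a density with a small logarithmic Sobolev deficit is close to a low-entropy Gaussian mixture (Theorem~\ref{thm:LS}).
Eldan, Lehec and Shenfeld \cite{ELS} asked whether this holds with universal constants, and proved a weaker, dimension-dependent estimate.
Dimension-free stability in a bounded distance, the Hellinger distance, is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
Third, complex interpolation transfers the closeness from the Husimi representations to the states.

The basic definitions are collected in Sections~\ref{sec:GQS} and~\ref{sec:husimi}, and Section~\ref{sec:LSI} recalls the classical inequalities that we use.
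The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:fisher}--\ref{sec:opt}.
Section~\ref{sec:concl} lists what remains open, and Appendix~\ref{app:aux} contains the technical lemmas.

\section{Gaussian quantum systems}\label{sec:GQS}
Let $a_1,\dots,a_M$ be the annihilation operators of $M$ modes.
For $\alpha\in\mathbb{C}^M$ let $N_\alpha=\sum_j(a_j-\alpha_j)^\dag(a_j-\alpha_j)$, and let $N=N_0$.
Given $E>0$, we use throughout the parameters
\begin{equation}
z=\frac{E}{E+1},\qquad v=1-z,\qquad \beta=\ln\frac1z,\qquad \lambda=\frac v\beta=\frac{1}{(E+1)\ln(1+1/E)}.
\end{equation}
Since $\lambda$ is the logarithmic mean of $z$ and $1$, we have $z\le\lambda\le(1+z)/2<1$.
The displaced thermal states are
\begin{equation}
\omega_\alpha=v^Me^{-\beta N_\alpha},\qquad S(\omega_\alpha)=Mg(E),\qquad g(E)=\beta E-\ln v.
\end{equation}
We write $D(\rho\|\tau)=\Tr\rho(\ln\rho-\ln\tau)$ also when the arguments are not normalized, and use the same symbol for densities.
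The fidelity is $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1^2$.

\begin{definition}[Distance from thermal mixtures]
A \emph{family} is a finite or countable set of pairs $(p_i,\alpha_i)$ with $\alpha_i\in\mathbb{C}^M$, $p_i>0$ and $\sum_ip_i\le1$.
For $k\ge2$ we define
\begin{equation}
\mathcal{D}_k(\rho)=\inf_{\text{families}}D\Big(\rho\,\Big\|\sum_ip_i^k\,\omega_{\alpha_i}\Big).
\end{equation}
\end{definition}
The exponent $k$ charges the mixture for the entropy of its weights, as in minimum complexity estimation \cite{BC}.
The quantity $\mathcal{D}_k$ is nonnegative and nondecreasing in $k$.

\section{The Husimi \emph{Q} representation and the Wehrl deficit}\label{sec:husimi}
We write $\dd y$ for the Lebesgue measure on $\mathbb{C}^M$ divided by $\pi^M$, and all densities refer to this measure.
The coherent states $|y\rangle=e^{-|y|^2/2}e^{y\cdot a^\dag}|0\rangle$ satisfy $\int|y\rangle\langle y|\,\dd y=\mathbb{I}$.
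For $w\in\mathbb{C}$ we have, up to a phase,
\begin{equation}\label{eq:coh}
\langle y|e^{-wN_\alpha}=\exp\left(-\tfrac12\left(1-e^{-2\Rp w}\right)|y-\alpha|^2\right)\big\langle\alpha+e^{-\bar w}(y-\alpha)\big|.
\end{equation}
The Husimi representation of $\rho$ is $Q_\rho(y)=\langle y|\rho|y\rangle$, and $W(\rho)=h(Q_\rho)$, where $h(\nu)=-\int\nu\ln\nu\,\dd y$.
With $\bar\partial_j=\partial/\partial\bar y_j$ we have
\begin{equation}\label{eq:aQ}
\langle y|a_j\rho|y\rangle=\bar\partial_jQ_\rho+y_jQ_\rho.
\end{equation}
The Husimi representation of $\omega_\alpha$ is $\gamma_\alpha(y)=v^Me^{-v|y-\alpha|^2}$.

\begin{definition}[Wehrl deficit]
For a state with $W(\rho)<\infty$, and hence $S(\rho)\le W(\rho)<\infty$, let
\begin{equation}\label{eq:delta}
\delta(\rho)=W(\rho)-M\left(\ln(E+1)+1\right)-\lambda\left(S(\rho)-Mg(E)\right).
\end{equation}
\end{definition}
For the choice $E=g^{-1}(S(\rho)/M)$, this is the difference between the two sides of \eqref{eq:DP}.
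If $\rho$ has finite energy, then for every $E$ and $\alpha$
\begin{equation}\label{eq:SDPI}
\delta(\rho)=\lambda D(\rho\|\omega_\alpha)-D(Q_\rho\|\gamma_\alpha).
\end{equation}

Let $\mathcal{H}_n$ be the finite-dimensional subspace $\{N\le n\}$.
We call a positive operator \emph{regular} if its support equals $\mathcal{H}_n$ for some $n$.
For regular $\rho$ we have $Q_\rho=e^{-|y|^2}P$, where $P$ is a sum of squared moduli of holomorphic polynomials and is comparable to $(1+|y|^2)^n$.

\section{The logarithmic Sobolev inequality}\label{sec:LSI}
The Fisher information of a density $\nu$ is
\begin{equation}
J(\nu)=\int|\nabla\sqrt\nu|^2\,\dd y=\int\frac{|\bar\partial\nu|^2}{\nu}\,\dd y,
\end{equation}
so that $J(\gamma_\alpha)=Mv$.
The logarithmic Sobolev inequality \cite{stam,gross} states that, if $J(\nu)<\infty$,
\begin{equation}\label{eq:LSI}
\dLS(\nu):=\frac{J(\nu)}{v}+h(\nu)+M\ln v-2M\ge0.
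\end{equation}
In the coordinates $\sqrt{2v}\,y$ the density $\gamma_0$ becomes the standard Gaussian of $\mathbb{R}^{2M}$.
For $\nu$ with finite second moment, $\dLS(\nu)$ then becomes the usual deficit: half the relative Fisher information minus the relative entropy.
We need the following improvement of \eqref{eq:LSI}, which we state in our normalization.

\begin{theorem}[Fathi, Indrei and Ledoux \cite{FIL}]\label{thm:FIL}
Let $0<\kappa<1$, and let $\nu$ be a probability density with mean $\alpha$ such that $2v\kappa\Var_\nu f\le\int|\nabla f|^2\nu\,\dd y$ for all smooth $f$.
Then
\begin{equation}
D(\nu\|\gamma_\alpha)\le\frac{1-\kappa+\kappa\ln\kappa}{(1-\kappa)^2}\left(D(\nu\|\gamma_\alpha)+\dLS(\nu)\right).
\end{equation}
\end{theorem}
For $\kappa=1/2$ the prefactor is $2-2\ln2<2/3$, and so $\dLS(\nu)\ge\frac12D(\nu\|\gamma_\alpha)$.

\section{Main results}\label{sec:main}
The link between the quantum and the classical deficit is the following inequality.
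It involves the increasing convex function
\begin{equation}
\varphi(x)=1+\frac{1-x}{x}\ln(1-x)=\sum_{m\ge1}\frac{x^m}{m(m+1)},\qquad0\le x\le1.
\end{equation}

\begin{theorem}[Fisher information bound]\label{thm:fisher}
Every $M$-mode state with $W(\rho)<\infty$ satisfies $J(Q_\rho)\le M$ and
\begin{equation}\label{eq:fisher}
W(\rho)-S(\rho)\ge M\,\varphi\left(J(Q_\rho)/M\right),
\end{equation}
with equality for the displaced thermal states of any temperature.
Consequently, for every $E>0$,
\begin{equation}\label{eq:link}
\delta(\rho)\ge(1-\lambda)\,\dLS(Q_\rho).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:fisher}.
\end{proof}

\begin{theorem}[Stability of the logarithmic Sobolev inequality]\label{thm:LS}
Let $\mu$ be a probability density with finite second moment and finite Fisher information.
There are a family $(p_i,\alpha_i)$ and a random index $K$, coupled with $Z\sim\mu$, such that
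\begin{equation}\label{eq:LS}
\Ex\ln\frac1{p_K}\le4\,\dLS(\mu),\qquad\Ex\ln\frac{\mu(Z)}{\gamma_{\alpha_K}(Z)}\le26\,\dLS(\mu).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:LS}.
\end{proof}

\begin{remark}
By \eqref{eq:LS}, the law $p$ of $\alpha_K$ has Shannon entropy at most $4\dLS(\mu)$, and the relative entropy between the law of $Z$ given $K$ and $\gamma_{\alpha_K}$ is on average at most $30\dLS(\mu)$.
In standard coordinates, Talagrand's inequality $W_2^2\le2D$ \cite{talagrand} then gives $W_2^2(\mu,p*\gamma_0)\le60\dLS(\mu)$, where $W_2$ is the Wasserstein distance.
This answers the question of \cite{ELS} in the affirmative.
Odd dimensions follow by adding an independent Gaussian coordinate and projecting.
\end{remark}

We now come to the main theorem.

\begin{theorem}[Stability of the Gaussian optimizers]\label{thm:main}
Let $E>0$, $k\ge2$, and let $\rho$ be an $M$-mode state with $W(\rho)<\infty$.
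Then
\begin{equation}\label{eq:lower}
\delta(\rho)\ge\frac{1-\lambda}{169}\,\min\left\{\lambda,\frac2k\right\}\mathcal{D}_k(\rho).
\end{equation}
In particular, if $S(\rho)>0$ and $E=g^{-1}(S(\rho)/M)$,
\begin{equation}\label{eq:main}
W(\rho)\ge M\left(\ln(E+1)+1\right)+\frac{\lambda(1-\lambda)}{169}\,\mathcal{D}_{2/\lambda}(\rho).
\end{equation}
Conversely, if $\rho$ has finite energy and $k\ge\max\{4,1+1/E\}$,
\begin{equation}\label{eq:upper}
\delta(\rho)\le(k+3)\,\mathcal{D}_k(\rho).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{corollary}[Distance from a single optimizer]\label{cor:fid}
For every $E>0$ and every state with $W(\rho)<\infty$,
\begin{equation}\label{eq:fid}
\delta(\rho)\ge\frac{\lambda(1-\lambda)}{169}\inf_\alpha\ln\frac1{F(\rho,\omega_\alpha)}\ge\frac{\lambda(1-\lambda)}{676}\inf_\alpha\|\rho-\omega_\alpha\|_1^2.
\end{equation}
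In particular, the only states with $0<S(\rho)<\infty$ that saturate \eqref{eq:DP} are the displaced thermal states.
Moreover, Lieb's bound is stable uniformly in $M$:
\begin{equation}\label{eq:zero}
W(\rho)\ge M+\frac1{169}\Big(1-\sup_yQ_\rho(y)\Big).
\end{equation}
\end{corollary}
\begin{proof}
See Section~\ref{sec:cor}.
\end{proof}

\begin{theorem}[Optimality]\label{thm:opt}
Fix $E>0$, consider only states with $S(\rho)=Mg(E)$, and let $d(\rho)=\inf_\alpha\|\rho-\omega_\alpha\|_1$.
\begin{enumerate}
\item[(i)] If $\delta\ge c\,d^2$ holds for all $M$, then $c\le C\lambda(1-\lambda)$, where $C$ is universal.
Hence the coefficients in \eqref{eq:main} and \eqref{eq:fid} are optimal up to a universal factor.
\item[(ii)] No inequality $\delta\ge c\,d^s$ with $c>0$ and $s<2$ holds, even for $M=1$.
\item[(iii)] There is a sequence of one-mode states along which $\delta(\rho)\to0$ and $\inf_\alpha D(\rho\|\omega_\alpha)\to\infty$.
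\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:opt}.
\end{proof}

\section{Proof of Theorem~\ref{thm:fisher}}\label{sec:fisher}
We follow the entropy along a continuous heterodyne measurement.
This is a quantum analogue of the F\"ollmer process used in \cite{lehec,ELS}.

Let $\sigma$ be a regular operator with support $\mathcal{H}_n$.
Choose an eigenbasis $\{e_l\}$ of $\sigma$ in $\mathcal{H}_{n+1}$, with eigenvalues $s_l$.
In all sums below $e_l$ runs over this basis and $e_m$ over its part in $\mathcal{H}_n$.
Let $c_{ml}=\sum_j|\langle e_m|a_j|e_l\rangle|^2$.
By the commutation relations,
\begin{equation}\label{eq:sums}
\sum c_{ml}s_l=\Tr\sigma N,\qquad\sum c_{ml}s_m=\Tr\sigma(N+M).
\end{equation}
With $d_{ml}=\theta s_l+(1-\theta)s_m$, define
\begin{equation}
H(\sigma)=\sum c_{ml}\,s_ls_m\frac{\ln s_l-\ln s_m}{s_l-s_m}=\int_0^1\sum c_{ml}\frac{s_ls_m}{d_{ml}}\,\dd\theta,
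\end{equation}
where the quotient is extended by continuity and the terms with $s_l=0$ vanish.

\begin{lemma}\label{lem:H}
For every regular $\sigma$ and $0<t\le1$,
\begin{equation}
\Tr\sigma N-H(\sigma)\ge-\frac M2\Tr\sigma+\int_0^1\theta(1-\theta)\frac{J(Q_\sigma)-\theta t^2M\Tr\sigma}{(1-\theta t)^2}\,\dd\theta.
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity we may assume $\Tr\sigma=1$.
For $0<\theta<1$ let $J_\theta=\sum c_{ml}(s_l-s_m)^2/d_{ml}$.
The identity
\[
s_l-\frac{s_ls_m}{d_{ml}}=\theta(s_l-s_m)+\theta(1-\theta)\frac{(s_l-s_m)^2}{d_{ml}}
\]
and \eqref{eq:sums} give $\Tr\sigma N-H(\sigma)=-M/2+\int_0^1\theta(1-\theta)J_\theta\,\dd\theta$.
It remains to bound $J_\theta$ from below, which we do by the monotonicity of a quantum Fisher metric \cite{petz}.

Let $Y_j=a_j\sigma-(1-t)\sigma a_j$, and let $B_j$ have matrix elements $(Y_j)_{ml}/d_{ml}$, so that $Y_j=\theta B_j\sigma+(1-\theta)\sigma B_j$.
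By convexity and the Cauchy--Schwarz inequality,
\[
|\langle y|Y_j|y\rangle|^2\le Q_\sigma(y)\,\langle y|\,\theta B_j\sigma B_j^\dag+(1-\theta)B_j^\dag\sigma B_j\,|y\rangle.
\]
We divide by $Q_\sigma$, integrate and sum over $j$.
By \eqref{eq:aQ},
\[
\int\frac{|\bar\partial Q_\sigma+tyQ_\sigma|^2}{Q_\sigma}\,\dd y\le\sum c_{ml}\frac{(s_l-(1-t)s_m)^2}{d_{ml}}.
\]
Integration by parts shows that the left-hand side is $J(Q_\sigma)-2tM+t^2(\Tr\sigma N+M)$.
Since $s_l-(1-t)s_m=(1-\theta t)(s_l-s_m)+td_{ml}$, the right-hand side is
\[
(1-\theta t)^2J_\theta-2t(1-\theta t)M+t^2\left(\Tr\sigma N+(1-\theta)M\right).
\]
Therefore $(1-\theta t)^2J_\theta\ge J(Q_\sigma)-\theta t^2M$.
\qed
\end{proof}

Let $\rho$ be a regular state with $Q_\rho=e^{-|y|^2}P$, and let $\Delta=\sum_j\partial_j\bar\partial_j$.
Integration by parts gives
\begin{equation}\label{eq:JP}
J(Q_\rho)=M\Tr\rho-\int e^{-|y|^2}P\,\Delta\ln P\,\dd y,\qquad\Tr\rho N=\int e^{-|y|^2}\Delta P\,\dd y.
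\end{equation}
Since $\ln P$ is subharmonic, $x:=J(Q_\rho)/M\in(0,1]$.
For $0\le u\le1$ and $\xi\in\mathbb{C}^M$ define
\begin{equation}
\sigma=(1-u)^{N/2}e^{\bar\xi\cdot a}\,\rho\,e^{\xi\cdot a^\dag}(1-u)^{N/2},\qquad\mathcal{T}(u)=-\Ex\Tr\sigma\ln\sigma,
\end{equation}
where in the expectation $\xi=\sqrt u\,G$ and $G$ has density $e^{-|y|^2}$.
For $u<1$ the operator $\sigma$ is regular, and both $\sigma$ and its inverse on $\mathcal{H}_n$ are polynomial in $\xi,\bar\xi$.
This justifies the differentiations below.
The function $\mathcal{T}$ is continuous on $[0,1]$.
At $u=1$ we have $\sigma=P(\xi)|0\rangle\langle0|$, so
\begin{equation}\label{eq:ends}
\mathcal{T}(0)=S(\rho),\qquad\mathcal{T}(1)=W(\rho)-\Tr\rho N-M.
\end{equation}

Taking $\bar\partial$ and $\Delta$ in the variable $\xi$, we find
\[
\bar\partial_j\sigma=\frac{a_j\sigma}{\sqrt{1-u}},\qquad(1-u)(\partial_u+\Delta)\sigma=\sum_ja_j\sigma a_j^\dag-\tfrac12\{N,\sigma\}.
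\]
The formula for the second derivative of a trace function then gives, with sums over the support of $\sigma$,
\[
(1-u)(\partial_u+\Delta)\Tr\sigma\ln\sigma=\sum c_{ml}\left(s_l\ln\frac{s_m}{s_l}+s_l^2\,\frac{\ln s_l-\ln s_m}{s_l-s_m}\right)=H(\sigma).
\]
By the heat equation, $(1-u)\mathcal{T}'(u)=-\Ex H(\sigma)$.

We have $Q_\sigma(y)=e^{-|y|^2}P(\xi+\sqrt{1-u}\,y)$.
If $G'$ is an independent copy of $G$, then $\sqrt u\,G+\sqrt{1-u}\,G'$ has the law of $G$.
Hence \eqref{eq:JP}, applied to $\sigma$ and to $\rho$, gives
\[
\Ex\Tr\sigma=1,\qquad\Ex\Tr\sigma N=(1-u)\Tr\rho N,\qquad\Ex J(Q_\sigma)=Mt,
\]
where $t=1-(1-u)(1-x)$.
We apply Lemma~\ref{lem:H} with this $t$ and take the expectation:
\[
(1-u)\left(\mathcal{T}'(u)+\Tr\rho N\right)\ge-\frac M2+M\int_0^1\frac{\theta(1-\theta)t}{1-\theta t}\,\dd\theta=-M\int_0^1\frac{\theta(1-t)}{1-\theta t}\,\dd\theta.
\]
Dividing by $1-u$, integrating over $u$ and using \eqref{eq:ends}, we obtain
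\[
W(\rho)-S(\rho)-M\ge-M\int_0^1\!\!\int_x^1\frac{\theta}{1-\theta t}\,\dd t\,\dd\theta=M\,\frac{1-x}{x}\ln(1-x).
\]
This is \eqref{eq:fisher} for regular states.
The general case follows from Lemma~\ref{lem:approx}, because $S$ and $J$ are lower semicontinuous and $\varphi$ is continuous and increasing.

For $\omega_\alpha$ both sides of \eqref{eq:fisher} equal $M(1-\beta E)$.
Let $W_0=W(\omega_0)$ and $S_0=S(\omega_0)$.
Since $\varphi$ is convex and $v\varphi'(v)=1/\lambda-1$, inequality \eqref{eq:fisher} implies
\[
\lambda\left(W(\rho)-W_0-S(\rho)+S_0\right)\ge(1-\lambda)\left(J(Q_\rho)/v-M\right).
\]
Adding $(1-\lambda)(W(\rho)-W_0)$ to both sides gives \eqref{eq:link}.
\qed

\section{Proof of Theorem~\ref{thm:LS}}\label{sec:LS}
We first decompose $\mu$ into densities that satisfy a Poincar\'e inequality, and then discretize their means.
The idea of extracting structure from the minimizer of a penalized entropy functional is borrowed from the proof of Marton's conjecture \cite{GGMT}.

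\subsection{An optimal decomposition}
For a probability measure $\nu$ let $\mathcal{F}(\nu)=J(\nu)/v+h(\nu)/2$ if $J(\nu)<\infty$, and $\mathcal{F}(\nu)=\infty$ otherwise.
By Lemma~\ref{lem:F}, $\mathcal{F}$ is bounded below and weakly lower semicontinuous.
Consider the probability measures $\Pi$ on the space of probability measures such that $\int\nu\,\dd\Pi(\nu)=\mu$.
They form a weakly closed set, which is tight because the average second moment is fixed.
Hence some $\Pi$ in this set minimizes $\int\mathcal{F}\,\dd\Pi$, and the minimum is at most $\mathcal{F}(\mu)<\infty$.

For real $f\in C_c^\infty$ and $0<2\varepsilon\|f\|_\infty<1$, let $\nu_\pm=(1\pm\varepsilon\tilde f)\nu$, where $\tilde f=f-\int f\nu\,\dd y$.
Then $\nu=(\nu_++\nu_-)/2$.
Minimality implies $2\mathcal{F}(\nu)\le\mathcal{F}(\nu_+)+\mathcal{F}(\nu_-)$ for $\Pi$-almost every $\nu$, since otherwise we could split $\nu$ on the set where this fails.
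Expanding the definitions,
\begin{align*}
\frac{J(\nu_+)+J(\nu_-)}2-J(\nu)&=\frac{\varepsilon^2}4\int\frac{|\nabla f|^2}{1-\varepsilon^2\tilde f^2}\,\nu\,\dd y,\\
\frac{h(\nu_+)+h(\nu_-)}2-h(\nu)&=-\frac{\varepsilon^2}2\Var_\nu f+O(\varepsilon^4).
\end{align*}
Let $f$ run over a countable $C^1$-dense subset of $C_c^\infty$, and let $\varepsilon\to0$ along the rationals.
We find that almost every $\nu$ satisfies $v\Var_\nu f\le\int|\nabla f|^2\nu\,\dd y$ for these $f$, and by approximation for all smooth $f$.
Theorem~\ref{thm:FIL} with $\kappa=1/2$ then gives $\dLS(\nu)\ge\frac12D(\nu\|\gamma_{\alpha(\nu)})$, where $\alpha(\nu)$ is the mean of $\nu$.

On the other hand, $\int\mathcal{F}\,\dd\Pi\le\mathcal{F}(\mu)$ and $h(\mu)-\int h\,\dd\Pi=\int D(\nu\|\mu)\,\dd\Pi$ imply
\[
\int\dLS(\nu)\,\dd\Pi\le\dLS(\mu)-\frac12\int D(\nu\|\mu)\,\dd\Pi.
\]
Therefore
\begin{equation}\label{eq:decomp}
\int\left(D(\nu\|\gamma_{\alpha(\nu)})+D(\nu\|\mu)\right)\dd\Pi\le2\,\dLS(\mu).
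\end{equation}

\subsection{Discretization}
Let $b(\alpha)=-2\ln\int\sqrt{\mu\gamma_\alpha}\,\dd y$.
This function is continuous and tends to infinity with $|\alpha|$.
If it vanishes somewhere, then $\mu=\gamma_\alpha$ and the theorem is trivial, so we assume $b>0$.
Jensen's inequality gives $b(\alpha)\le D(\nu\|\gamma_\alpha)+D(\nu\|\mu)$, hence
\begin{equation}\label{eq:b}
\int b(\alpha(\nu))\,\dd\Pi\le2\,\dLS(\mu).
\end{equation}
For $i=1,2,\dots$, let $\alpha_i$ minimize $b$ on the closed set
\[
A_i=\left\{\alpha:\ v|\alpha-\alpha_j|^2\ge12\,b(\alpha)\ \text{ for all }j<i\right\},
\]
and stop if this set is empty.
Put $x_i=e^{-b(\alpha_i)/2}$ and $p_i=x_i^4$.
We claim that $\sum_ip_i\le1$, which is clear if there is only one point.

The unit vectors $f_i=\sqrt{\gamma_{\alpha_i}}\in L^2$ satisfy $\langle\sqrt\mu,f_i\rangle=x_i$, where $1>x_1\ge x_2\ge\dots$, and
\[
\langle f_i,f_j\rangle=e^{-v|\alpha_i-\alpha_j|^2/4}\le x_i^6\qquad(j<i).
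\]
From $2x_2\le\|f_1+f_2\|$ we get $2x_2^2\le1+x_2^6$, that is, $(1-x_2^2)(1-x_2^2-x_2^4)\ge0$.
Thus $x_2^4\le1/2$, and so $\langle f_i,f_j\rangle\le x_ix_j/2$ for all $i\ne j$.
For any finite partial sum $T=\sum x_i^4=\langle\sqrt\mu,\sum x_i^3f_i\rangle$, the Cauchy--Schwarz inequality gives
\[
T^2\le\sum x_i^6+\frac12\left(T^2-\sum x_i^8\right).
\]
Hence $T^2\le\sum x_i^4(2x_i^2-x_i^4)\le T$, which proves the claim.

No $\alpha$ belongs to all the sets $A_i$: otherwise the procedure would never stop and $p_i\ge e^{-2b(\alpha)}$ for all $i$.
Let $j(\alpha)$ be the last index with $\alpha\in A_j$.
Then
\[
b(\alpha_{j(\alpha)})\le b(\alpha),\qquad v|\alpha-\alpha_{j(\alpha)}|^2<12\,b(\alpha).
\]
Draw $\nu$ from $\Pi$, draw $Z$ from $\nu$, and set $K=j(\alpha(\nu))$.
The first bound in \eqref{eq:LS} follows from \eqref{eq:b}.
Since $\alpha(\nu)$ is the mean of $\nu$,
\[
\Ex\ln\frac{\mu(Z)}{\gamma_{\alpha_K}(Z)}=\int\left(D(\nu\|\gamma_{\alpha(\nu)})-D(\nu\|\mu)+v|\alpha(\nu)-\alpha_K|^2\right)\dd\Pi,
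\]
and by \eqref{eq:decomp} and \eqref{eq:b} this is at most $(2+24)\dLS(\mu)$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix a regular state $\rho$ and a finite family $(p_i,\alpha_i)$.
We abbreviate $Q=Q_\rho$, $\omega_i=\omega_{\alpha_i}$ and $\gamma_i=\gamma_{\alpha_i}$, and define
\begin{equation}
\tau=\sum_ip_i^k\omega_i,\qquad\Gamma=\int Q\ln\frac{Q}{\left(\sum_ip_i^2\sqrt{\gamma_i}\right)^2}\,\dd y.
\end{equation}
The following proposition compares $D(\rho\|\tau)$ with the deficit, up to an error that is purely classical.

\begin{proposition}\label{prop:lift}
We have
\begin{equation}\label{eq:lift1}
D(\rho\|\tau)\le\max\{1/\lambda,k/2\}\left(\delta(\rho)+4\Gamma\right).
\end{equation}
If $k\ge1/z$, then also
\begin{equation}\label{eq:lift2}
\delta(\rho)\le D(\rho\|\tau)+(k+2)\Gamma.
\end{equation}
\end{proposition}

\subsection{A partition of phase space}
Let $g_i=p_i^2\sqrt{\gamma_i}\big/\sum_jp_j^2\sqrt{\gamma_j}$, and let $(Z,I)$ have joint density $Q(y)g_i(y)$.
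Then $\Gamma=U+V+2B$, where
\[
U=\Ex\ln\frac{Q(Z)g_I(Z)}{p_I\gamma_I(Z)},\qquad V=\Ex\ln\frac{g_I(Z)}{p_I},\qquad B=\Ex\ln\frac1{p_I}
\]
are all nonnegative.
For nonnegative functions $q_i$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Ex\ln\frac{q_I(Z)}{Q(Z)g_I(Z)}\le0\qquad\text{if}\quad\sum_i\int q_i\,\dd y\le1.
\end{equation}
Two special cases of \eqref{eq:jensen} are
\begin{align}
\Ex\ln f_I(Z)&\le U\qquad\text{if}\quad\int f_i\gamma_i\,\dd y\le1\ \text{ for all }i,\label{eq:U}\\
\Ex\ln\frac{q_I(Z)}{Q(Z)}&\le V\qquad\text{if}\quad\int q_i\,\dd y\le1\ \text{ for all }i.\label{eq:V}
\end{align}
The function
\[
\Lambda(s)=\Ex\ln\sum_jg_j(Z)\,e^{sv|\alpha_j-\alpha_I|^2}
\]
is convex and vanishes at $0$.
Apply \eqref{eq:U} to $f_i=\sum_jp_j^2\sqrt{\gamma_j/\gamma_i}\,e^{v|\alpha_j-\alpha_i|^2/4}$.
This gives $\Lambda(1/4)\le U+V+B\le\Gamma$, and therefore
\begin{equation}\label{eq:Lambda}
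\Lambda(s)\le4s\Gamma\quad(0\le s\le1/4),\qquad0\le\Lambda'(0)\le4\Gamma.
\end{equation}

The next lemma says that rotating each part of phase space about its own center creates little overlap.
Its proof uses an exponential race, as in the Poisson matching lemma \cite{LA}.

\begin{lemma}\label{lem:rot}
Let $\vartheta\in\mathbb{R}$ and $R_iy=\alpha_i+e^{\mathrm{i}\vartheta}(y-\alpha_i)$.
For every probability density $q$,
\begin{equation}
\Ex\ln\frac{q(R_IZ)}{Q(Z)}\le4(1-\cos\vartheta)\,\Gamma.
\end{equation}
\end{lemma}
\begin{proof}
Let $s=1-\cos\vartheta$.
If $s\ge1/4$, the claim follows from \eqref{eq:V}.
Otherwise, by \eqref{eq:Lambda}, it suffices to bound the left-hand side by $\Lambda(s)$.

Let $T_j$ be independent exponential variables of mean one, independent of $Z$, and let $\iota(y)$ be the index that minimizes $T_j/g_j(y)$.
We may realize $I$ as $\iota(Z)$.
Given $T$, let $n(Y)$ be the number of preimages of $Y$ under the piecewise isometry $y\mapsto R_{\iota(y)}y$.
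Put $Y=R_IZ$.
A change of variables gives $\Ex[q(Y)/(Q(Z)n(Y))]\le1$, hence
\[
\Ex\ln\frac{q(Y)}{Q(Z)}\le\Ex\ln n(Y).
\]
The preimages of $Y$ are those points $y_j=Z+(1-e^{-\mathrm{i}\vartheta})(\alpha_j-\alpha_I)$ for which $\iota(y_j)=j$.
The function $\ln(g_j/g_I)$ equals $v\Rp(\alpha_j-\alpha_I)^\dag y$ plus a constant.
Between $Z$ and $y_j$ it therefore increases by $r_j=sv|\alpha_j-\alpha_I|^2$.
Thus $\iota(y_j)=j$ implies
\[
T_j/g_j(Z)\le e^{r_j}m,\qquad m=T_I/g_I(Z).
\]
Given $(Z,I)$, the variable $m$ is exponential with mean one, and for $j\ne I$ the excess $T_j/g_j(Z)-m$ is an independent exponential variable of rate $g_j(Z)$.
For $j\ne I$ the event above thus has conditional probability at most $g_j(Z)(e^{r_j}-1)$.
It follows that $\Ex[n(Y)\,|\,Z,I]\le\sum_jg_j(Z)e^{r_j}$, and Jensen's inequality gives $\Ex\ln n(Y)\le\Lambda(s)$.
\qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lift}}
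We use Hirschman's refinement of the three lines theorem, in the spirit of \cite{SBT}.
For a sign $\eta=\pm1$, a point $y$ and an index $i$, define on the strip $0\le\Rp\zeta\le1$
\begin{equation}
\Psi(\zeta)=\langle y|\,\omega_i^{\eta\zeta/2}\,\tau^{-\eta\zeta/2}\rho^{1/2},\qquad\psi(\zeta)=\ln\|\Psi(\zeta)\|^2.
\end{equation}
Note that $\psi(0)=\ln Q(y)$.
Lemma~\ref{lem:strip} shows that the derivative $\psi'(0)$ along the real axis, averaged over $(y,i)=(Z,I)$, satisfies
\begin{align}\label{eq:strip}
\Ex\psi'(0)\le{}&\int_0^\infty\frac{\pi\,\Ex[\psi(\mathrm{i}t)+\psi(-\mathrm{i}t)-2\psi(0)]}{4\sinh^2(\pi t/2)}\,\dd t\nonumber\\
&+\sup_t\Ex[\psi(1+\mathrm{i}t)-\psi(0)].
\end{align}
We evaluate the three terms in turn.

\paragraph{The derivative.}
We have $\Ex\psi'(0)=\eta X$, where
\[
X=\sum_i\int g_i\Rp\langle y|(\ln\omega_i)\rho|y\rangle\,\dd y-\Tr\rho\ln\tau.
\]
By \eqref{eq:aQ}, $\langle y|N_{\alpha_i}\rho|y\rangle=|y-\alpha_i|^2Q+(y-\alpha_i)^\dag\bar\partial Q$.
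Moreover, $\bar\partial g_i=\frac v2g_i(\alpha_i-\sum_jg_j\alpha_j)$.
Integration by parts therefore gives
\[
\sum_i\int g_i\langle y|N_{\alpha_i}\rho|y\rangle\,\dd y=\Ex|Z-\alpha_I|^2-M+\tfrac14\Lambda'(0).
\]
Here we used that $\Lambda'(0)$ is $2v$ times the mean conditional variance of $\alpha_I$ given $Z$.
Now insert
\[
v\,\Ex|Z-\alpha_I|^2=W(\rho)+M\ln v+U-V,\qquad-\Tr\rho\ln\tau=D(\rho\|\tau)+S(\rho).
\]
Comparing with \eqref{eq:delta}, we obtain
\begin{equation}\label{eq:X}
X=D(\rho\|\tau)-\frac{\delta(\rho)+U-V}{\lambda}-\frac\beta4\Lambda'(0).
\end{equation}

\paragraph{The left boundary.}
By \eqref{eq:coh}, $\psi(\mathrm{i}t)=\ln q(R_iy)$, where $R_i$ is the rotation about $\alpha_i$ by the angle $\eta\beta t/2$ and $q$ is the Husimi representation of the state $\tau^{-\mathrm{i}\eta t/2}\rho\,\tau^{\mathrm{i}\eta t/2}$.
By Lemma~\ref{lem:rot}, the integral in \eqref{eq:strip} is at most
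\begin{equation}\label{eq:left}
8\Gamma\int_0^\infty\frac{1-\cos(\beta t/2)}{\pi t^2}\,\dd t=2\beta\Gamma.
\end{equation}

\paragraph{The right boundary for $\eta=1$.}
The functions $q_i=p_i^k\|\Psi(1+\mathrm{i}t)\|^2$ satisfy $\sum_i\int q_i\,\dd y=\Tr\rho=1$ by the definition of $\tau$.
By \eqref{eq:jensen}, the supremum in \eqref{eq:strip} is at most $V+(k-1)B$.
Together with \eqref{eq:Lambda}, \eqref{eq:X} and \eqref{eq:left}, this gives
\[
D(\rho\|\tau)\le\frac{\delta(\rho)+U-V}{\lambda}+3\beta\Gamma+V+(k-1)B.
\]
Since $1/\lambda\ge\max\{1,\beta\}$, $U+2B\le\Gamma$ and $\delta(\rho)\ge0$, inequality \eqref{eq:lift1} follows.

\paragraph{The right boundary for $\eta=-1$.}
The operators $C_j=p_j^{k/2}\omega_j^{1/2}\tau^{-1/2}$ extend to contractions with
\[
\sum_jC_j^\dag C_j=\mathbb{I},\qquad\tau^{1/2}=\sum_jp_j^{k/2}\omega_j^{1/2}C_j.
\]
By \eqref{eq:coh} we have, up to a phase,
\[
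\langle y|\omega_i^{-(1+\mathrm{i}t)/2}\omega_j^{1/2}=e^{\ell_{ij}(y)/2}\big\langle R_iy+(1-\sqrt z)(\alpha_j-\alpha_i)\big|,
\]
where $R_i$ is as above and
\[
\ell_{ij}(y)=\frac{2v}{\sqrt z}\Rp(\alpha_j-\alpha_i)^\dag(R_iy-\alpha_i)-v|\alpha_j-\alpha_i|^2.
\]
The Cauchy--Schwarz inequality gives $\|\Psi(1+\mathrm{i}t)\|^2\le q_i(y)\sum_jp_j^ke^{\ell_{ij}(y)}$, where
\[
q_i(y)=\sum_j\left\|\big\langle R_iy+(1-\sqrt z)(\alpha_j-\alpha_i)\big|\,C_j\tau^{\mathrm{i}t/2}\rho^{1/2}\right\|^2
\]
is a probability density.
Since $z<1$ and $kz\ge1$, we have $(\sum_jp_j^ke^{\ell_{ij}})^z\le\sum_jp_je^{z\ell_{ij}}$.
A Gaussian integration gives $\int e^{z\ell_{ij}}\gamma_i\,\dd y=1$.
By \eqref{eq:U} and \eqref{eq:V}, the supremum in \eqref{eq:strip} is at most $V+U/z$.
Hence $-X\le2\beta\Gamma+V+U/z$, and \eqref{eq:X} yields
\[
\delta(\rho)\le\lambda D(\rho\|\tau)+2v\Gamma+(1+\lambda)V+(\lambda/z-1)U.
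\]
Both $1+\lambda$ and $\lambda/z$ are at most $k$, so \eqref{eq:lift2} follows.
\qed

\subsection{End of the proof}
Let $\rho$ be regular, and take the family that Theorem~\ref{thm:LS} provides for $\mu=Q_\rho$.
Keeping only the term $i=K$ in the denominator of $\Gamma$ and using \eqref{eq:link}, we get
\[
\Gamma\le\Ex\ln\frac{Q(Z)}{p_K^4\,\gamma_K(Z)}\le42\,\dLS(Q)\le\frac{42}{1-\lambda}\,\delta(\rho).
\]
By monotone convergence, the values of $\Gamma$ for the finite truncations of the family tend to its value for the whole family.
Since $1+4\cdot42=169$, inequality \eqref{eq:lift1} gives \eqref{eq:lower} for regular states.
For a general state, take the sequence $\rho_n$ of Lemma~\ref{lem:approx}.
It satisfies $\limsup\delta(\rho_n)\le\delta(\rho)$, and Lemma~\ref{lem:lsc} completes the proof of \eqref{eq:lower}.
The choice $k=2/\lambda$ gives \eqref{eq:main}.

Now let $k\ge\max\{4,1/z\}$.
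Then $(\sum_ip_i^2\sqrt{\gamma_i})^2\ge Q_\tau$, and so $\Gamma\le D(Q\|Q_\tau)\le D(\rho\|\tau)$ by data processing.
Hence \eqref{eq:lift2} gives
\[
\delta(\rho)\le(k+3)D(\rho\|\tau)
\]
for regular states and finite families.
Since $p_1^k\omega_1\le\tau\le\mathbb{I}$, we have $0\le-\ln\tau\le c\,(N+1)$ as quadratic forms, for some $c$.
By Lemma~\ref{lem:approx}, the inequality thus extends to all states of finite energy.
It extends to countable families by monotone convergence, because $-\Tr\rho\ln\tau$ is finite and decreases along the truncations.
This proves \eqref{eq:upper}.
\qed

\section{Proof of Corollary~\ref{cor:fid}}\label{sec:cor}
Let $k=2/\lambda$ and $\tau=\sum_ip_i^k\omega_{\alpha_i}$.
We use the standard bounds $D(\rho\|\tau)\ge-\ln F(\rho,\tau)$ and $1-F(\rho,\omega)\ge\frac14\|\rho-\omega\|_1^2$, the latter for normalized states \cite{tomamichel}.
The map $A\mapsto\Tr\sqrt A$ is subadditive on positive operators, so
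\[
\sqrt{F(\rho,\tau)}\le\sum_ip_i^{k/2}\sqrt{F(\rho,\omega_{\alpha_i})}\le\sup_\alpha\sqrt{F(\rho,\omega_\alpha)}.
\]
Thus \eqref{eq:lower} implies \eqref{eq:fid}.
Since $\omega_\alpha\to0$ weakly as $|\alpha|\to\infty$, the last infimum in \eqref{eq:fid} vanishes only if $\rho=\omega_\alpha$ for some $\alpha$.

To prove \eqref{eq:zero}, let $p_1$ be the largest weight.
The other weights are at most $1/2$, and $k\ge2\beta$, so $\sum_{i\ge2}p_i^k\le2^{1-k}\le2z$.
Therefore
\[
\Tr\tau\left(\mathbb{I}-|\alpha_1\rangle\langle\alpha_1|\right)\le1-v^M+2z\le(M+2)z.
\]
Data processing for the measurement of $|\alpha_1\rangle\langle\alpha_1|$ gives $D(\rho\|\tau)\ge\beta(1-Q_\rho(\alpha_1))-\ln(2M+4)$, and so
\[
\lambda\,\mathcal{D}_{2/\lambda}(\rho)\ge v\Big(1-\sup_yQ_\rho(y)\Big)-\lambda\ln(2M+4).
\]
Insert this in \eqref{eq:lower} and let $E\to0$ with $\rho$ fixed.
Then $\lambda\to0$, $v\to1$ and $\delta(\rho)\to W(\rho)-M$.
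\qed

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}
Let $G$ be a standard real Gaussian variable.
First, let $\rho$ be the one-mode state obtained by squeezing $\omega_0$, with quadrature variances $(E+\frac12)e^{\pm2r}$ and $0<r\le1$.
Then $S(\rho)=g(E)$ and
\[
\delta(\rho)=\frac12\ln\left(1+\frac{(E+\frac12)(\cosh2r-1)}{(E+1)^2}\right)\le v\sinh^2r\le2(1-\lambda)\sinh^2r.
\]
Consider the event that the squeezed quadrature has modulus at most $\sqrt{E+1/2}$.
Its probability is $\mathbb{P}(|G|\le e^r)$ in $\rho$, and at most $\mathbb{P}(|G|\le1)$ in any $\omega_\alpha$.
Hence $d(\rho)\ge c_0r$ with $c_0>0$ universal.
Letting $r\to0$ proves (ii), and $r=1$ shows that $c\le C_0(1-\lambda)$ in (i), with $C_0$ universal.

Next, let $M=2m$ with $m$ large.
Let $\rho$ be the product of $m$ thermal modes with mean photon number $E_-=E-\sqrt{E(E+1)/m}$ and $m$ thermal modes with mean photon number $E_+$, where $g(E_+)+g(E_-)=2g(E)$.
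Since $g'(E)=\beta$ and $g''(E)=-1/(E(E+1))$, a Taylor expansion gives
\[
D(\rho\|\omega_0)=\beta m(E_++E_--2E)\to1\qquad(m\to\infty).
\]
By \eqref{eq:SDPI}, $\limsup\delta(\rho)\le\lambda$.
Consider the event that the first $m$ modes contain at most $mE$ photons.
By the central limit theorem, its probability tends to $\mathbb{P}(G\le1)>0.84$ in $\rho$ and to $1/2$ in $\omega_0$.
By Ky Fan's maximum principle, its probability in $\omega_\alpha$ is largest for $\alpha=0$.
Thus $\liminf d(\rho)\ge0.68$, and $c\le3\lambda$.
Since $\min\{\lambda,1-\lambda\}\le2\lambda(1-\lambda)$, claim (i) follows.

Finally, let $\rho=(1-\varepsilon)\omega'_0+\varepsilon\,\omega'_{1/\varepsilon}$, where $\omega'_\alpha$ is the one-mode displaced thermal state with parameter $E'\in[0,E]$.
With $h_2$ the binary entropy, $g(E')\le S(\rho)\le g(E')+h_2(\varepsilon)$.
For small $\varepsilon$ we can therefore choose $E'$, by continuity, so that $S(\rho)=g(E)$.
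Then $W(\rho)\le\ln(E'+1)+1+h_2(\varepsilon)$, hence $\delta(\rho)\le h_2(\varepsilon)$.
On the other hand, for every $\alpha$,
\[
D(\rho\|\omega_\alpha)=\beta\left(\Tr\rho N_\alpha-E\right)\ge\beta\left(\frac{1-\varepsilon}{\varepsilon}-E\right).
\]
Letting $\varepsilon\to0$ proves (iii).
\qed

\section{Conclusions}\label{sec:concl}
The optimal bound \eqref{eq:DP} between the Wehrl and the von Neumann entropies admits a remainder whose constant does not depend on the number of modes (Theorem~\ref{thm:main}).
For states of finite energy and $k=\max\{4,1+1/E\}$, the deficit and $\mathcal{D}_k$ are comparable up to factors that depend only on $E$.
In this sense, low-entropy mixtures of displaced thermal states account for all the near-optimizers.
Along the way we obtained a sharp bound on $W-S$ in terms of the Fisher information (Theorem~\ref{thm:fisher}) and the dimension-free stability of the logarithmic Sobolev inequality asked for in \cite{ELS} (Theorem~\ref{thm:LS}).

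We have not determined the best numerical constants, and we do not expect $169$ to be sharp.
We also make no claim of optimality for the constant or the range of $k$ in the converse bound \eqref{eq:upper}.
It is natural to ask whether the same remainder appears in the constrained output entropy bounds for Gaussian channels \cite{openai,BM}.

\appendix
\section{Auxiliary lemmas}\label{app:aux}
\begin{lemma}\label{lem:approx}
If $W(\rho)<\infty$, there are regular states $\rho_n\to\rho$ in trace norm with $W(\rho_n)\to W(\rho)$.
If $\rho$ has finite energy, we can also arrange that $S(\rho_n)\to S(\rho)$ and that $(N+1)^{1/2}(\rho_n-\rho)(N+1)^{1/2}\to0$ in trace norm.
\end{lemma}
\begin{proof}
For finite energy, normalize $P_n\rho P_n+e^{-n}P_n$, where $P_n$ projects onto $\mathcal{H}_n$.
The convergence in the weighted trace norm is immediate.
The entropy $S$ is continuous on sets of bounded energy \cite{wehrlrev}.
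So is $W$, because $0\le-Q\ln Q\le|y|Q+e^{-|y|}$ and the second moments are bounded.

In general, the normalized states $r^N\rho\,r^N$ with $r<1$ have finite energy and tend to $\rho$ as $r\to1$.
By \eqref{eq:coh}, after a dilation by $r$ their Husimi representations are proportional to $\chi_rQ_\rho$, where $\chi_r=e^{-(r^{-2}-1)|y|^2}\uparrow1$.
Their entropies tend to $W(\rho)$ by dominated convergence.
A diagonal argument concludes the proof.
\qed
\end{proof}

\begin{lemma}\label{lem:lsc}
For $k\ge2$, $\mathcal{D}_k$ is lower semicontinuous in trace norm.
\end{lemma}
\begin{proof}
Let $\rho_n\to\rho$, and let $\tau_n$ be mixtures that attain $\mathcal{D}_k(\rho_n)$ up to $1/n$.
Order their weights decreasingly, padding with zeros, so that the terms with $i>m$ have total trace at most $1/m$.
Pass to a subsequence that realizes the lower limit and along which each weight converges and each center converges or tends to infinity.
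Then $\tau_n$ converges weakly to the mixture $\tau$ formed by the surviving terms.
Let $P$ be a projection of finite rank and $\varepsilon_n=\Tr\rho_n(\mathbb{I}-P)$.
Data processing and $\Tr\tau_n\le1$ give
\[
D(\rho_n\|\tau_n)\ge D(P\rho_nP\|P\tau_nP)+\varepsilon_n\ln\varepsilon_n.
\]
Let $n\to\infty$ and then $P\uparrow\mathbb{I}$.
Since $D$ is lower semicontinuous in trace norm, $\liminf D(\rho_n\|\tau_n)\ge D(\rho\|\tau)\ge\mathcal{D}_k(\rho)$.
\qed
\end{proof}

\begin{lemma}\label{lem:F}
The functional $\mathcal{F}$ of Section~\ref{sec:LS} is bounded below and weakly lower semicontinuous on probability measures.
\end{lemma}
\begin{proof}
By \eqref{eq:LSI}, $\mathcal{F}\ge J/(2v)$ minus a constant.
If $\nu_n\to\nu$ weakly and $\mathcal{F}(\nu_n)$ is bounded, then $\sqrt{\nu_n}$ is bounded in $H^1$.
By Rellich's theorem and tightness, $\sqrt{\nu_n}\to\sqrt\nu$ in $L^2$, and so $J(\nu)\le\liminf J(\nu_n)$.
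By the Sobolev embedding, $\nu_n\to\nu$ in $L^p$ for some $p>1$, so the integrals of $(\nu_n\ln\nu_n)_+$ converge.
Fatou's lemma for the negative parts gives $h(\nu)\le\liminf h(\nu_n)$.
\qed
\end{proof}

\begin{lemma}\label{lem:strip}
Inequality \eqref{eq:strip} holds for both signs $\eta$.
\end{lemma}
\begin{proof}
The range of the regular state $\rho$ lies in the domain of every power of $\omega_1^{-1}$.
Since $\tau\ge p_1^k\omega_1$, it lies in the domain of $\tau^{-1/2}$.
Together with \eqref{eq:coh}, this shows that $\Psi$ is continuous on the closed strip and holomorphic inside, and that $\psi\le c(1+|y|^2)$ uniformly on the strip.
Here and below $c$ may depend on $\rho$, $E$, $k$ and the finite family.

We also need regularity near $\zeta=0$.
We have $\omega_j=\int E^{-M}e^{-|y-\alpha_j|^2/E}|y\rangle\langle y|\,\dd y$, and $\omega_i^{1/2}$ is a multiple of a displaced thermal state with a larger parameter.
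Comparing the Gaussian weights gives $\tau\le c\,\omega_i^{1/2}$.
By operator monotonicity of the square root, $\omega_i^{-1/8}\tau^{1/4}$ is bounded.
Hence
\[
A(\zeta)=\omega_i^\zeta\tau^{-\zeta}\rho^{1/2}=\omega_i^{\zeta+1/8}\left(\omega_i^{-1/8}\tau^{1/4}\right)\tau^{-\zeta-1/4}\rho^{1/2}
\]
is holomorphic in Hilbert--Schmidt norm for $|\Rp\zeta|<1/8$.
Since $\Psi(\zeta)=\langle y|A(\eta\zeta/2)$ and $\Psi(0)\ne0$, the function $\psi$ is smooth near $0$.

Hirschman's lemma \cite{hirschman,SBT} states that, for $0<x<1$,
\[
\psi(x)\le\frac{\sin\pi x}{2}\int_{\mathbb{R}}\left(\frac{\psi(\mathrm{i}t)}{\cosh\pi t-\cos\pi x}+\frac{\psi(1+\mathrm{i}t)}{\cosh\pi t+\cos\pi x}\right)\dd t,
\]
and the two kernels have total mass one.
Subtract $\psi(0)$, symmetrize the first term in $t$, divide by $x$ and let $x\to0$.
Fatou's lemma gives
\[
\psi'(0)\le\int_0^\infty\frac{\pi\,[\psi(\mathrm{i}t)+\psi(-\mathrm{i}t)-2\psi(0)]}{4\sinh^2(\pi t/2)}\,\dd t+\int_{\mathbb{R}}\frac{\pi\,[\psi(1+\mathrm{i}t)-\psi(0)]}{4\cosh^2(\pi t/2)}\,\dd t.
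\]
The last kernel has mass one.
It remains to exchange the expectation with the integrals over $t$, and for this it suffices that the positive parts be jointly integrable.
Because $\psi-\psi(0)\le c(1+|y|^2)$, this is clear except in the first integral for $t\le1/10$.
There, $\ln s\le s-1$ and Cauchy's estimates give
\begin{align*}
Q(y)\left[\psi(\mathrm{i}t)+\psi(-\mathrm{i}t)-2\psi(0)\right]&\le\|\Psi(\mathrm{i}t)\|^2+\|\Psi(-\mathrm{i}t)\|^2-2\|\Psi(0)\|^2\\
&\le c\,t^2\oint_{|\zeta|=1/5}\|\Psi(\zeta)\|^2\,|\dd\zeta|.
\end{align*}
The contour integral is integrable in $y$, since $\int\|\Psi(\zeta)\|^2\,\dd y=\|A(\eta\zeta/2)\|_2^2$.
\qed
\end{proof}

\end{document}
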